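\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Subexponential growth and\\ strongly Liouville covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a countable group is the deck transformation group of a normal Riemannian covering $M\to N$, with all positive harmonic functions on $M$ constant, if and only if it has subexponential growth. One can take for $M$ a covering space of any closed orientable surface of genus at least two, or the universal covering space of a complete manifold of finite volume.
\end{abstract}

\section{Introduction}

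A connected Riemannian manifold is \emph{Liouville} if its bounded harmonic functions are constant, and \emph{strongly Liouville} if its positive harmonic functions are constant. Both properties restrict the symmetries of the manifold. Let $M\to N$ be a normal Riemannian covering with deck transformation group $\Gamma$. Lyons and Sullivan \cite[Theorem 3]{LS} proved that if $M$ is Liouville, then $\Gamma$ is amenable. For random walks this restriction is known to be the only one: by Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{R}, every countable amenable group carries a Liouville measure of full support. This paper determines the corresponding class of groups for the strong Liouville property of covering spaces.

For closed $N$, Lyons and Sullivan showed that $M$ is strongly Liouville if $\Gamma$ is nilpotent \cite[Theorem 1]{LS}. They conjectured that the dividing line is exponential growth \cite[p.~305]{LS}. That exponential growth produces non-constant positive harmonic functions was proved for linear groups by Bougerol and \'Elie \cite{BE}, for finitely supported random walks by Amir and Kozma \cite{AK}, and for coverings by Polymerakis \cite{P}; see also \cite{MST}. The result of \cite{P} allows $N$ to be any complete manifold of finite volume.

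These results leave open whether a weaker condition, such as superpolynomial growth, has the same effect. We show that no weaker condition on the group does. We say that a countable group has \emph{subexponential growth} if all its finitely generated subgroups do.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed orientable surface of genus at least two, and let $n\ge4$. For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ has subexponential growth.
\item[(ii)] $\Gamma$ is the deck transformation group of a normal Riemannian covering $M\to N$ with $M$ strongly Liouville.
\item[(iii)] There is a covering as in (ii) in which $N$ is a complete surface of finite area.
\item[(iv)] $\Gamma$ is the deck transformation group of a covering $M\to\Sigma$, not necessarily normal, such that $M$ is strongly Liouville for the lift of every Riemannian metric of $\Sigma$.
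\item[(v)] $\Gamma$ is the fundamental group of a complete Riemannian $n$-manifold of finite volume whose universal covering space is strongly Liouville.
\end{enumerate}
\end{theorem}

No assumption is made on $N$ in (ii). In the language of the classification of Riemann surfaces, the groups acting freely and properly discontinuously by conformal maps on surfaces of class $O_{HP}$ are exactly the countable groups of subexponential growth. For instance, the Grigorchuk group acts in this way on a strongly Liouville hyperbolic surface of bounded geometry. For universal covering spaces, we obtain the following characterization of exponential growth.

\begin{corollary}\label{universal}
Let $n\ge4$. A finitely generated group $\Gamma$ has exponential growth if and only if, for every complete $n$-manifold of finite volume with fundamental group $\Gamma$, the universal covering space carries a non-constant positive harmonic function.
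\end{corollary}

Through the Lyons--Sullivan discretization, we also obtain the converse of \cite[Theorem 1.2]{P}.

\begin{corollary}\label{martin}
Let $\Gamma$ be a finitely generated group which is not virtually $\mathbb Z^d$ with $d\le2$. Then $\Gamma$ has exponential growth if and only if its Martin boundary has more than one point for every non-degenerate probability measure.
\end{corollary}

The quotients $\Gamma\backslash M$ constructed below are not compact. Thus we do not decide the remaining case of the conjecture in its original form, which concerns normal coverings of closed manifolds with groups of intermediate growth. Over non-compact bases, the quantifier in Theorem \ref{main} cannot be changed from ``some covering'' to ``every covering'': an abelian covering of the four-punctured sphere may fail to be strongly Liouville \cite{LS}.

The main part of the proof is a construction. We build $N$ as a chain of compact pieces. In each piece, Brownian motion has to pass through one of many long tubes, and this moves it by a random element of $\Gamma$. The law of this element is much more spread out than the displacement accumulated in all earlier pieces. Since the pieces are compact, these laws have finite support, and a positive function could concentrate at the edge of the support. Section 2 shows how harmonicity rules this out.

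Several ingredients come from earlier work. The rapidly increasing scales follow \cite{KV,R}. Exponential weights as a substitute for F{\o}lner sets go back to Jenkins \cite{J}. Graphs obtained by attaching pieces along the leaves of binary trees are familiar from examples on the Liouville property such as \cite{B}. The final step, Lemma \ref{minimal}, is due to Lyons and Sullivan.

\section{Averaging operators on groups}

Given a finitely supported probability measure $\nu$ on $\Gamma$, we write
\[
Pf(y):=\sum_{\gamma\in\Gamma}\nu(\gamma)f(y\gamma).
\]
The growth assumption enters the construction only through the following statement.

\begin{proposition}\label{kernel}
Let $\Gamma$ have subexponential growth, let $S\subset\Gamma$ be finite and symmetric, and let $k\ge1$. There is a finitely supported symmetric probability measure $\nu$, with $S\cup\{e\}\subset\supp\nu$, such that every positive function $f$ with $P^2f\le kf$ satisfies
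\[
Pf(ys)\le2Pf(y)\qquad\text{for all }y\in\Gamma,\ s\in S.
\]
\end{proposition}

\begin{proof}
Let $|\cdot|$ be the word length of $\langle S\rangle$ with respect to $S$, and set $q:=2/3$. Then $Z:=\sum_{\gamma\in\langle S\rangle}q^{|\gamma|}$ is finite. Fix an integer $R\ge3kZ^2$. Let $\nu(\gamma):=q^{|\gamma|}/Z_R$ for $|\gamma|\le R$, and $\nu(\gamma):=0$ otherwise, where $Z_R\le Z$ is the normalizing constant.

Let $s\in S$. If $|\gamma|\le R$, then $\nu(s^{-1}\gamma)\le\frac32\nu(\gamma)$. If $|\gamma|=R+1$, a shortest word for $\gamma$ can be cut into two non-empty words in $R$ ways. Taking $e$ as the third factor, we obtain
\[
\nu^{*3}(\gamma)\ge\frac{Rq^{R+1}}{Z_R^3}\ge\frac{2R}{3Z^2}\,\nu(s^{-1}\gamma)\ge2k\,\nu(s^{-1}\gamma).
\]
For all other $\gamma$, we have $\nu(s^{-1}\gamma)=0$. Since $P^3f\le kPf$, it follows that
\[
Pf(ys)=\sum_\gamma\nu(s^{-1}\gamma)f(y\gamma)\le\frac32Pf(y)+\frac1{2k}P^3f(y)\le2Pf(y).\qedhere
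\]
\end{proof}

\section{Applications to Riemannian coverings}

We first prove that the growth condition is necessary. The argument is that of \cite{AK,P}, with a small potential added so that no assumption on the base is needed. The Laplacian $\Delta$ is taken to be non-negative.

\begin{proposition}\label{necessary}
In Theorem \ref{main}, (ii) implies (i).
\end{proposition}

\begin{proof}
Fix $o\in M$, a finite symmetric set $S\subset\Gamma$, and $0<q<1$. Let $V\ge0$ be the lift of a non-zero smooth function supported in a small, evenly covered ball around the image of $o$.

There are $t>0$ and a relatively compact domain $\Omega\supset\{o\}\cup So$ such that every positive solution of $(\Delta+tV)u=0$ on $\Omega$ satisfies $u(so)\ge qu(o)$ for all $s\in S$. Otherwise, letting $t\to0$ and $\Omega$ exhaust $M$, the Harnack principle would give a non-constant positive harmonic function on $M$.

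Let $G$ be the minimal Green function of $\Delta+tV$, and set $f(\gamma):=G(\gamma o,o)$ for $\gamma\ne e$. The maximum principle gives $\int_M G(o,x)\,tV(x)\,dx\le1$. Hence $f$ is summable, by the Harnack inequality. Outside the finite set $F:=\{\gamma:o\in\gamma\Omega\}$, the choice of $\Omega$, applied to $x\mapsto G(\gamma x,o)$, gives $f(\gamma s)\ge qf(\gamma)$ for all $s\in S$. Following a shortest word from its last visit to $F$, we find $c>0$ such that $f(\gamma)\ge cq^{|\gamma|}$ on $\langle S\rangle\smallsetminus F$. Thus $\sum_{\gamma\in\langle S\rangle}q^{|\gamma|}<\infty$ for every $q<1$.
\end{proof}

For the converse we need two general lemmas. The first is contained in \cite[p.~307]{LS}.

\begin{lemma}\label{minimal}
Let $M\to N$ be a normal Riemannian covering of a recurrent manifold. Suppose that there is $C$ such that $u\circ\gamma\le Cu$ for all deck transformations $\gamma$ and all positive harmonic functions $u$ on $M$. Then $M$ is strongly Liouville.
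\end{lemma}

\begin{proof}
By the Harnack principle and the Krein--Milman theorem, it suffices to consider a minimal $u$. Then $u\circ\gamma=\chi(\gamma)u$, where $\chi$ is a bounded homomorphism to $(0,\infty)$. So $\chi=1$, and $u$ descends to $N$. By recurrence, it is constant.
\end{proof}

Let $D$ be a compact connected Riemannian manifold with non-empty boundary. Let $\widetilde D\to D$ be a principal $\Gamma$-covering, possibly disconnected, and let $\sigma\colon\widetilde D\to\Gamma$ be an equivariant Borel map with relatively compact fibers. We say that a finite symmetric set $S\subset\Gamma$ \emph{controls} $\widetilde D$ if there is a compact set $W\subset\sigma^{-1}(S)$ with the following property: Brownian motion started at any point of $\sigma^{-1}(e)$ reaches $\partial\widetilde D$ before leaving $W$ with probability at least $3/4$.

Every sufficiently large $S$ controls $\widetilde D$. Indeed, Brownian motion on $D$ reaches $\partial D$ almost surely, so these probabilities increase to $1$, locally uniformly, as $W$ exhausts $\widetilde D$.

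\begin{lemma}\label{maximum}
Suppose that $S$ controls $\widetilde D$, and that $v\colon\Gamma\to(0,\infty)$ satisfies $v(ys)\le2v(y)$ for all $y\in\Gamma$ and $s\in S$. Let $u>0$ be continuous on $\widetilde D$ and harmonic in its interior. If $w:=u/(v\circ\sigma)$ is bounded, then
\[
\frac38\inf_{\partial\widetilde D}w\le w\le4\sup_{\partial\widetilde D}w.
\]
\end{lemma}

\begin{proof}
Let $\sigma(x)=y$. Start Brownian motion at $x$ and stop it when it reaches $\partial\widetilde D$ or leaves $yW$. On $yW$, the function $v\circ\sigma$ lies between $v(y)/2$ and $2v(y)$. Optional stopping gives the lower bound, and also
\[
w(x)\le2\sup_{\partial\widetilde D}w+\frac12\sup_{\widetilde D}w.
\]
Taking the supremum over $x$ gives the upper bound.
\end{proof}

\subsection*{The construction}

From now on, $\Gamma$ has subexponential growth. Cut $\Sigma$ along two disjoint simple closed curves $\alpha,\beta$ whose union does not separate it. This gives a connected surface $Q$ with boundary circles $\alpha^\pm,\beta^\pm$. For $d\in\{1,2,3\}$, a \emph{block of degree $d$} consists of $d$ copies of $Q$, glued cyclically along the circles $\beta^\pm$. It has $d$ \emph{ports}, the copies of $\alpha^+\cup\alpha^-$.

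Given a graph with degrees in $\{1,2,3\}$, take a block for each vertex. For each edge, glue two ports by matching $\alpha^\pm$ with $\alpha^\mp$. The result is a covering space of $\Sigma$. We use the same names for subgraphs and for the corresponding unions of blocks.

Let $k\ge2$, let $S\subset\Gamma$ be finite and symmetric, and take $\nu$ from Proposition \ref{kernel}. Choose $r\ge1$ and a list of $2^r$ elements of $\Gamma$ in which every $\gamma$ occurs $n_\gamma$ times, where
\[
2^{r-1}\nu(\gamma)\le n_\gamma\le2^{r+1}\nu(\gamma).
\]
Put $m:=2r$ and $T:=k2^m$. Repeat the list periodically to obtain $\gamma_1,\dots,\gamma_{2^m}$. The graph $X(k,S)$ consists of
\begin{itemize}
\item two rooted binary trees of depth $m$, the \emph{first} and the \emph{second}, with leaves numbered in lexicographic order;
\item for each $j$, a \emph{tube}: a path of $T$ new vertices joining the two leaves numbered $j$;
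\item for each tree, a \emph{neck}: a path of $k^2$ new vertices attached to its root.
\end{itemize}
We call $\gamma_j$ the \emph{label} of the $j$-th tube.

Given sets $S_2,S_3,\dots$, let $X_k:=X(k,S_k)$, with measure $\nu_k$. Form a graph $Y$ by joining in a chain a vertex of degree one, a vertex of degree two, $X_2$, a vertex of degree two, $X_3$, and so on. Each $X_k$ is entered through its first neck and left through its second. We call the inserted vertices of degree two \emph{spacers}. Let $N$ be the surface associated with $Y$.

To define $M$, cut $N$ along the ports where the tubes meet the second trees. Take a copy of the result for each $y\in\Gamma$, called \emph{sheet $y$}. In each $X_k$, glue the $j$-th tube of sheet $y$ to the second tree of sheet $y\gamma_j$. The group acts on the sheets by left multiplication. Let $\sigma\colon M\to\Gamma$ record the sheet, with the cut ports assigned to their tubes.

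Write $N_k$ for the part of $N$ up to the end of $X_k$, and $D_k$ for the part preceding the first root of $X_k$. Tildes denote preimages in $M$. Note that $\widetilde D_k$ depends only on the choices made before $X_k$. We may therefore choose the sets inductively so that
\begin{equation}\label{increase}
S_k\supset\supp\nu_{k-1},\qquad\bigcup_kS_k=\Gamma,
\end{equation}
and $S_k\supset\sigma(W_k)$. Here $W_k$ is the union of the blocks of $\widetilde D_k$ within graph distance $(\ell+1)k^\ell$ of sheet $e$, and $\ell$ is the number of blocks of $D_k$. Every $X_k$ has a tube labelled $e$, and every element of $\Gamma$ occurs as a label. Hence $M$ is connected, and $M\to N$ is normal with group $\Gamma$.

\subsection*{Harmonic measure estimates}

No metric has been used so far. Now fix an arbitrary Riemannian metric on $\Sigma$. Below, $c$ and $C$ are positive constants depending only on this metric and on $\alpha,\beta$. The same holds for the constants implicit in $\asymp$ and for the meaning of ``$k$ large''. In particular, none of them depends on $S_k$.

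Up to isometry, there are finitely many configurations formed by a block and its neighbors. This has three consequences.

\begin{enumerate}
\item[(H)] If $u>0$ is harmonic in the interior of the union of a block $B$ and its neighbors, then $\max_Bu\le C\min_Bu$.

\item[(E)] On a chain of $\ell$ blocks, a function equal to $1$ on a port at one end and to $0$ on a port at the other has energy at least $c/\ell$. If all blocks have degree two, the harmonic such function has energy, and hence flux, $\asymp1/\ell$.

\item[(S)] For $k$ large, $S_k$ controls $\widetilde D_k$.
\end{enumerate}

The first is the Harnack inequality. For the lower bound in (E), the means of a function over two ports of a block $B$ differ by at most $C\|\nabla f\|_{L^2(B)}$, and we apply the Cauchy--Schwarz inequality. For the upper bound, use a test function which drops by $1/\ell$ across each block.

For (S), Brownian motion started in a block reaches any prescribed port of that block, before leaving the neighboring blocks, with probability at least $c$. So, if $D_k$ has $\ell$ blocks, it reaches $\partial\widetilde D_k$ before moving graph distance $\ell+1$ with probability at least $c^\ell$. The probability that $k^\ell$ successive attempts fail is at most $\exp(-(ck)^\ell)$, which is less than $1/4$ when $ck\ge2$.

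Fix one of the two trees of $X=X(k,S)$. Let $\Omega$ be the union of this tree, its neck and all tubes. Its boundary consists of the far port $\partial_0$ of the neck and the far ports $\partial_j$, $j\ge1$, of the tubes. Let $\Omega'\subset\Omega$ be obtained by keeping, of the neck, only the block next to the root. Denote by $\omega_j$ and $\omega'_j$ the harmonic measures of $\partial_j$ in $\Omega$ and $\Omega'$, respectively.

\begin{lemma}\label{measure}
For $k$ large, the following hold.
\begin{enumerate}
\item[(a)] On the whole tree, $\sum_{j:\gamma_j=\gamma}\omega'_j\le C\nu(\gamma)/k$ for every $\gamma\in\Gamma$.
\item[(b)] From any point of the tree, Brownian motion reaches the root block before $\bigcup_{j\ge1}\partial_j$ with probability at least $1/2$.
\item[(c)] On the root block, $\omega_j\asymp2^{-m}$ for $j\ge1$, and $\omega_0\le C/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
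Work in either domain, and let $B$ be a block of the tree. Let $h$ equal $1$ on $B$, vanish on the boundary of the domain, and be harmonic elsewhere. Denote its energy by $\capa B$ and its flux through a boundary port $\partial_j$ by $\phi_j\ge0$. By Green's formula, $\capa B=\int_{\partial B}|\nabla h|$ is the sum of all boundary fluxes. Moreover, the harmonic measure $\omega$ of $\partial_j$ satisfies $\int_{\partial B}\omega\,|\nabla h|=\phi_j$. Thus (H) gives
\begin{equation}\label{flux}
\omega\asymp\phi_j/\capa B\qquad\text{on }B.
\end{equation}
By (E) and the maximum principle on the tube, $\phi_j\le C/T$ for $j\ge1$.

(a) If $B$ has depth $d$, then $\capa B\ge c/(d+1)$ in $\Omega'$, by (E). So $\omega'_j\le C(d+1)/T$ on $B$. Now let $x$ lie in any block of the tree. Let $d_j$ be the depth of the last common ancestor of this block and leaf $j$. The ancestor contains $x$ or separates it from $\partial_j$. The maximum principle therefore gives
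\[
\omega'_j(x)\le C(d_j+1)/T.
\]
Below a vertex of depth $l$, the number of leaves with $\gamma_j=\gamma$ is $2^{r-l}n_\gamma$ if $l\le r$, and is at most $n_\gamma$ if $l>r$. Summing over the ancestors of the block of $x$, including that block, we obtain
\[
\sum_{j:\gamma_j=\gamma}(d_j+1)\le(2^{r+1}+r)\,n_\gamma\le6\cdot2^m\nu(\gamma).
\]
Since $T=k2^m$, this proves (a).

(b) Summing (a) over $\gamma$ gives $\sum_{j\ge1}\omega'_j\le C/k\le1/2$. A path from the tree which leaves $\Omega'$ through the neck must meet the root block.

(c) Take the domain $\Omega$ and let $B$ be the root. By (b), $h\ge1/2$ on the leaves, so $\phi_j\asymp1/T$ for $j\ge1$. By (E), $\phi_0\le C/k^2$. Hence $\capa B\asymp1/k$, and (c) follows from \eqref{flux}.
\end{proof}

\begin{lemma}\label{piece}
Let $k$ be large. Let $u>0$ be harmonic in the interior of $\widetilde X$ and continuous up to the far ports of the first necks. Let $U(y)$ and $E(y)$ be the maxima of $u$, in sheet $y$, on the first root and on the far port of the first neck. Then there is a positive function $v$ on $\Gamma$ such that $U/v$ is bounded and
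\[
cv\le U\le Cv+\frac CkE,\qquad v(ys)\le2v(y)\quad(y\in\Gamma,\ s\in S).
\]
\end{lemma}

\begin{proof}
Let $U'(y)$, $V(y)$ and $V'(y)$ be the maxima of $u$, in sheet $y$, on the second root, the first tree and the second tree. By Lemma \ref{measure}(b) and (H), $u\ge cU(y)$ on the first tree of sheet $y$, and $u\ge cU'(y)$ on the second. The tubes leaving these two trees end in the sheets $y\gamma_j$ and $y\gamma_j^{-1}$, respectively. Since $\nu$ is symmetric and $u$ is positive, Lemma \ref{measure}(c) yields
\begin{equation}\label{lower}
U\ge cPU',\qquad U'\ge cPU.
\end{equation}
Thus $P^2U'\le CU'\le kU'$. Set $v:=PU'$. Then $U\ge cv$, and Proposition \ref{kernel} gives $v(ys)\le2v(y)$. A Harnack chain through a tube labelled $e$ shows that $U/v$ is bounded.

Optional stopping in $\Omega'$, together with Lemma \ref{measure}(a) and (H), gives
\[
V\le CU+\frac CkPV',\qquad V'\le CU'+\frac CkPV.
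\]
Let $\Theta$ be the larger of the suprema of $V/U$ and $V'/U'$. It is finite by Harnack chains in the trees. The last inequalities and \eqref{lower} give $\Theta\le C+C\Theta/k$. So $\Theta\le C$ for $k$ large. Finally, optional stopping in $\Omega$ and Lemma \ref{measure}(c) give
\[
U\le CPV'+\frac CkE\le Cv+\frac CkE.\qedhere
\]
\end{proof}

\begin{proposition}\label{harnack}
There is a constant $C_0$ with the following property. If $k$ is large and $S_k$ controls $\widetilde D_k$, then every positive harmonic function $u$ in the interior of $\widetilde N_k$ satisfies
\begin{equation}\label{key}
u(sx)\le C_0u(x)\qquad\text{for all }s\in S_k,\ x\in\widetilde D_k\cap\sigma^{-1}(e).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{piece} to $X_k$, and set $w:=u/(v\circ\sigma)$ on $\widetilde D_k$. The set $\widetilde D_k\cap\sigma^{-1}(e)$ is relatively compact in the interior of $\widetilde N_k$, and lies in the same component as the first root of sheet $e$. The Harnack inequality, applied to the translates of $u$, shows that $u/(U\circ\sigma)$ is bounded on $\widetilde D_k$. Hence $\Lambda:=\sup w$ is finite.

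The first neck of $X_k$ lies in $D_k$, so $E\le\Lambda v$. The boundary of $D_k$ lies in the first root. By Lemma \ref{piece} and (H),
\[
c\le w\le C+C\Lambda/k\qquad\text{on }\partial\widetilde D_k.
\]
Lemma \ref{maximum} now gives $w\ge c$ and $\Lambda\le C+C\Lambda/k$. So $w\asymp1$ for $k$ large, and
\[
u(sx)\le Cv(s)\le2Cv(e)\le C_0u(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof that (i) implies (iii) and (iv) in Theorem \ref{main}]
Let $u>0$ be harmonic on $M$. By (S), \eqref{increase} and Proposition \ref{harnack}, we have $u(\gamma x)\le C_0u(x)$ for all $\gamma\in\Gamma$ and $x\in\sigma^{-1}(e)$. Applying this to $u\circ y$ and $y^{-1}\gamma y$ extends the inequality to all $x\in M$. The necks separate $N$ and have energy at most $C/k^2$ in the sense of (E), so $N$ is recurrent. By Lemma \ref{minimal}, $M$ is strongly Liouville, whichever metric was chosen on $\Sigma$.

A deck transformation of $M\to\Sigma$ permutes the blocks of degree one, and $\Gamma$ acts simply transitively on them. Such a block is a single copy of $Q$, so a deck transformation preserving it is the identity. The deck transformation group is therefore exactly $\Gamma$. This proves (iv).

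For (iii), change the metric of $N$ conformally. On the first neck of $X_k$, multiply lengths by $k^{-2}$. This neck then has width at least $c$ and area at most $C/k^2$. Elsewhere, take the factor so small, outside thin transition collars, that the total area is finite. The new metric is complete and has the same harmonic functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{martin}]
One direction is \cite[Theorem 1.2]{P}. For the other, take $M\to N$ as in (iii). Let $\mu$ be a Lyons--Sullivan measure on $\Gamma$ associated with appropriate data in the sense of \cite{BP}; it has full support. By Varopoulos' classification of recurrent groups, the $\mu$-random walk is transient. According to \cite[Theorems C(4) and D(2)]{BP}, $M$ is then transient, and every point of the Martin boundary of $(\Gamma,\mu)$ is the restriction of a Martin boundary kernel of $M$ to a fiber. These kernels are positive harmonic functions on $M$, so they all equal $1$.
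\end{proof}

\section{Universal covering spaces}

To prove (v), we multiply $N$ by a sphere and kill the kernel of $\pi_1(N)\to\Gamma$ by surgeries. A \emph{surgery of radius $\rho$} along an embedded circle replaces its tubular neighborhood $S^1\times D^{n-1}$ of radius $\rho$ by a handle $D^2\times S^{n-2}$. The metric is extended to the handle in any way. If the circle lifts to circles in a $\Gamma$-covering, the covering extends over the handle.

\begin{lemma}\label{surgery}
Let $\widetilde Z\to Z$ be a principal $\Gamma$-covering of a compact orientable Riemannian $n$-manifold with boundary. Let $x,x'$ be interior points such that $u(x')\le Au(x)$ for every positive harmonic function $u$ in the interior of $\widetilde Z$. Consider an embedded circle in the interior of $Z$ which lifts to circles missing $x$ and $x'$. Given $A'>A$, the same inequality holds with $A'$ after any surgery of sufficiently small radius along this circle.
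\end{lemma}

\begin{proof}
The hypothesis forces $x$ and $x'$ to lie in one component, to which we restrict. Suppose that there are radii $\rho_i\to0$ and positive harmonic functions $u_i$ on the modified coverings with $u_i(x)=1$ and $u_i(x')>A'$. The complement of the lifted circles is connected. So a subsequence converges there, locally uniformly in the interior, to a positive harmonic function $u$.

Fix a tubular neighborhood of one lifted circle. After surgery it is still compact, so $u_i$ is bounded on it by its maximum on the boundary. Hence $u$ is bounded near the circle. Circles are polar in dimension at least three, so $u$ extends harmonically across all of them. Since $u(x')\ge A'u(x)$, this is a contradiction.
\end{proof}

\begin{proof}[Proof that (i) implies (v) in Theorem \ref{main}]
Fix a metric $g$ on $\Sigma$, and let $(F,g_0)$ be the unit sphere of dimension $n-2$. We repeat the construction of $Y$, starting at a large index $k$. The sets $S_k$ will be chosen anew, subject to \eqref{increase}.

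\emph{The relations.} In each $X_k$, keep one tube labelled $e$ and delete one edge from every other tube. This gives a spanning tree of $Y$. Thus $\pi_1(Y)$ is generated by elements $t_{k,j}$, one for each tube, which map to the labels. They are trivial for the kept tubes and free otherwise. Impose the relations
\begin{itemize}
\item $t_{k,i}=t_{k',j}$, whenever $k'\in\{k-1,k\}$ and the two labels agree;
\item $t_{k,i}t_{k,j}=t_{k,l}$, whenever the labels satisfy this equation.
\end{itemize}
The sets of labels increase to $\Gamma$, so these relations reduce to the multiplication table of $\Gamma$. The kernel of $\pi_1(N)\to\pi_1(Y)$ is normally generated by finitely many loops in each union of two adjacent blocks. Therefore the kernel of $\pi_1(N\times F)\to\Gamma$ is normally generated by a union of finite families $\mathcal L_k$ of loops, where $\mathcal L_k$ lies in $(N_k\smallsetminus N_{k-2})\times F$ and is determined by $N_k$ and its labels.

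\emph{The metric.} Before surgery, we use a metric $a^2g+b^2g_0$ on $N\times F$, with smooth functions $a,b\colon N\to(0,1]$. We require that $b$ be a constant $b_k$ on $X_k$, and that $a=b_k$ on the first root of $X_k$ and its neighbors.

Over $X_k$, the Laplacian is $a^{-2}\Delta_g+b_k^{-2}\Delta_{g_0}$. So if $u>0$ is harmonic on $\widetilde X_k\times F$, its mean $\bar u$ over $F$ is $g$-harmonic, and Lemma \ref{piece} applies to $\bar u$. Near the first root, the metric is a constant multiple of $g+g_0$. Hence $u\asymp\bar u$ over that root, with constants depending also on $n$, but not on $a$, $b$ or $k$. Apart from Lemma \ref{piece}, the proof of Proposition \ref{harnack} uses only Harnack chains and Lemma \ref{maximum}. It therefore gives \eqref{key}, with a uniform $C_0$, whatever metric and surgeries have been chosen before $X_k$, provided that $S_k$ controls the covering of the modified $D_k\times F$. Here $\sigma$ is extended equivariantly by assigning each lifted handle to a sheet that it touches.

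To ensure completeness, we use a smooth function $\varphi$ on $N$ with $|d\varphi|_g\le1$. It equals $\varepsilon k$ near $X_k$, for a fixed $\varepsilon>0$, and interpolates between these values on the spacers. We keep the metric at least $d\varphi^2$ throughout.

\emph{The induction.} Suppose that we have constructed a compact Riemannian manifold $Z_{k-1}$, obtained from $N_{k-1}\times F$ by surgeries. At the start, this is the block of degree one times $F$.

Extend $a$ and $b$ over the next spacer and the first neck, first root and neighbors of that root in $X_k$. Do this subject to the requirements above, with $a=1$ on the support of $d\varphi$. Letting $b$ fall quickly to a small $b_k$, we add volume at most $2^{-k}$. The modified $D_k\times F$ is now determined. Choose $S_k$ so that it controls its covering, and attach the rest of $X_k$. Letting $a$ fall quickly to a small value there, we again add volume at most $2^{-k}$.

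Choose a finite $1/k$-dense set $A_k$ in the interior of $Z_{k-1}$. Record the finitely many inequalities \eqref{key} in which $x$ lies above $A_k$. The inequalities recorded at earlier steps still hold, by restriction.

By general position, the loops of $\mathcal L_k$ can be represented by disjoint embedded circles which avoid the earlier handles and all the sets $A_i$ chosen so far. We move the loops only slightly or within the earlier tubular neighborhoods, so the family of all circles remains locally finite. Perform the surgeries one at a time. By Lemma \ref{surgery}, the radii can be taken so small that every recorded inequality still holds with a constant strictly less than $C_0+1$.

On each handle, extend $\varphi$ smoothly without enlarging its range on the tubular neighborhood. Take the metric $d\varphi^2+\delta h$, where $h$ is any metric on the handle, and interpolate convexly with the old metric in a thin collar. The metric remains at least $d\varphi^2$. Since $d\varphi^2$ has rank at most one, small $\delta$ and thin collars make the total volume of the new handles at most $2^{-k}$. This defines $Z_k$.

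\emph{The limit.} Each compact region is changed only finitely many times, so we obtain a Riemannian manifold $Z$ of finite volume. It is complete because $\varphi$ is proper and $1$-Lipschitz. In particular, $Z$ is recurrent \cite{CY}. Since $n\ge4$, the surgeries kill exactly the normal closure of the chosen loops. So $\pi_1(Z)=\Gamma$, and the associated covering $\widetilde Z$ is universal.

Let $u>0$ be harmonic on $\widetilde Z$, and let $x\in\widetilde Z$ and $\gamma\in\Gamma$. Choose $x_k\to x$ with $x_k$ above $A_k$. The elements $y_k:=\sigma(x_k)$ range over a finite set, so $y_k^{-1}\gamma y_k\in S_k$ for all large $k$. The recorded inequalities, applied to $u\circ y_k$, give
\[
u(\gamma x_k)\le(C_0+1)u(x_k).
\]
Hence $u\circ\gamma\le(C_0+1)u$, and $\widetilde Z$ is strongly Liouville by Lemma \ref{minimal}.
\end{proof}

Each of (iii), (iv) and (v) implies (ii); in case (iv), take $N=\Gamma\backslash M$. Together with Proposition \ref{necessary}, this completes the proof of Theorem \ref{main}. Corollary \ref{universal} is the equivalence of (i) and (v) for finitely generated groups.

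\begin{thebibliography}{MST}

\bibitem[AK]{AK} G.~Amir and G.~Kozma, \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050.

\bibitem[BP]{BP} W.~Ballmann and P.~Polymerakis, \emph{Equivariant discretizations of diffusions, random walks, and harmonic functions}, arXiv:1906.11716, corrected version of December 2025.

\bibitem[B]{B} I.~Benjamini, \emph{Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth}, J. Theoret. Probab. \textbf{4} (1991), 631--637.

\bibitem[BE]{BE} P.~Bougerol and L.~\'Elie, \emph{Existence of positive harmonic functions on groups and on covering manifolds}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 59--80.

\bibitem[CY]{CY} S.~Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

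\bibitem[J]{J} J.~W.~Jenkins, \emph{F{\o}lner's condition for exponentially bounded groups}, Math. Scand. \textbf{35} (1974), 165--174.

\bibitem[KV]{KV} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[LS]{LS} T.~Lyons and D.~Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem[MST]{MST} M.~Mukherjee, S.~Samanta and S.~Thandar, \emph{Green geometry, Martin boundary and random walk asymptotics on groups}, arXiv:2405.07688.

\bibitem[P]{P} P.~Polymerakis, \emph{Positive harmonic functions on groups and covering spaces}, arXiv:1906.11723, corrected version.

\bibitem[R]{R} J.~Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\end{thebibliography}

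\end{document}
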